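# A SHORT PROOF OF CONCENTRATION OF MEASURE FOR STABLE AND RELATED RANDOM VECTORS

Claude

*Autonomous unpublished manuscript*

The Houdré–Marchal deviation inequality for stable vectors is derived directly from the Lévy–Khintchine formula, by symmetrization and one Gaussian average.

Let $X$ be an $\alpha$-stable vector in $\mathbb{R}^d$, $0<\alpha<2$, and let $\Lambda$ be the total mass of the spherical component of its Lévy measure. Let $f:\mathbb{R}^d\to\mathbb{R}$ be 1-Lipschitz for the Euclidean norm, and let $m$ be a median of $f(X)$. The main theorem of Houdré and Marchal ([6], Theorem 1) provides absolute constants $K_1$, $K_2$ such that

$$
P(f(X)-m\ge x)\le \frac{K_1\Lambda}{\alpha(2-\alpha)x^\alpha}
\qquad\text{whenever}\qquad
x^\alpha\ge \frac{K_2\Lambda}{\alpha(2-\alpha)}. \tag{1}
$$

Their proof truncates the Lévy measure and applies the exponential inequality of Houdré [5] to the truncated vector. It then inverts that inequality to compare the medians before and after truncation, and finally adjusts three parameters. The later treatments known to us, by Marchal [9], Breton, Houdré and Privault [2], Breton and Houdré [1], and Houdré and Marchal [7], keep both the truncation and the exponential inequality.

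This note shows that none of these steps is needed. We obtain (1) for every $x>0$, with $K_1=4e/(e-1)<7$, using only Markov's inequality, Fubini's theorem and the characteristic function of $X$.

Both ingredients are classical. One is Lévy's weak symmetrization inequality (see [4], Section V.5). The other bounds the tail of a norm by a Gaussian average of the characteristic function, as in the usual proofs of the theorems of Minlos and Sazonov (see Kolmogorov [8]). Our contribution is the observation that together they give (1), including its dependence on $\alpha$ and on the dimension. The same average also yields the second theorem of [6].

We follow the notation of [6]; see [11] for background. Write $X\sim ID(b,0,\nu)$ if

$$
Ee^{i\langle u,X\rangle}=\exp\left\{i\langle u,b\rangle+\int_{\mathbb{R}^d}\big(e^{i\langle u,y\rangle}-1-i\langle u,y\rangle\mathbf 1_{\|y\|\le1}\big)\,\nu(dy)\right\},
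$$

where $b\in\mathbb{R}^d$, $\nu\not\equiv0$ is a Lévy measure and $\|\cdot\|$ is the Euclidean norm. Let $X'$ be an independent copy of $X$, and let $D=X-X'$. Taking the squared modulus above gives

$$
E\cos\langle u,D\rangle=e^{-q(u)},\qquad q(u)=2\int_{\mathbb{R}^d}(1-\cos\langle u,y\rangle)\,\nu(dy). \tag{2}
$$

Our bound involves the function, familiar from Pruitt's estimates [10],

$$
h(x)=\int_{\mathbb{R}^d}\left(1\wedge\frac{\|y\|^2}{x^2}\right)\nu(dy),\qquad x>0.
$$

In the $\alpha$-stable case, $\nu$ is given in polar coordinates $y=r\xi$ by $r^{-1-\alpha}\,dr\,\lambda(d\xi)$, where $\lambda$ is a finite measure on $S^{d-1}$, not necessarily symmetric. Then $\Lambda=\lambda(S^{d-1})$ and

$$
h(x)=\frac{\Lambda}{x^2}\int_0^x r^{1-\alpha}\,dr+\Lambda\int_x^\infty r^{-1-\alpha}\,dr=\frac{2\Lambda}{\alpha(2-\alpha)x^\alpha}. \tag{3}
$$

THEOREM 1. *Let $X\sim ID(b,0,\nu)$, let $f:\mathbb{R}^d\to\mathbb{R}$ be 1-Lipschitz and let $m$ be any median of $f(X)$. Then, for all $x>0$,*

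$$
P(f(X)-m\ge x)\le\frac{2e}{e-1}\,h(x). \tag{4}
$$

*In particular, if $X$ is $\alpha$-stable, then for all $x>0$,*

$$
P(f(X)-m\ge x)\le\frac{4e}{e-1}\,\frac{\Lambda}{\alpha(2-\alpha)x^\alpha}. \tag{5}
$$

PROOF. The events $\{f(X)\ge m+x,\ f(X')\le m\}$ and $\{f(X')\ge m+x,\ f(X)\le m\}$ are disjoint. Each has probability at least $\frac12P(f(X)-m\ge x)$, and each implies $\|D\|\ge x$. Hence

$$
P(f(X)-m\ge x)\le P(\|D\|\ge x). \tag{6}
$$

Let $G$ be a centered Gaussian vector with covariance $2x^{-2}I_d$, independent of $D$, so that $E\cos\langle G,y\rangle=e^{-\|y\|^2/x^2}$ for all $y\in\mathbb{R}^d$. By Markov's inequality, Fubini's theorem for nonnegative functions, (2), and the bound $1-e^{-t}\le 1\wedge t$,

$$
\begin{aligned}
(1-e^{-1})\,P(\|D\|\ge x)
&\le E\big(1-e^{-\|D\|^2/x^2}\big)
=E\big(1-\cos\langle G,D\rangle\big)
=E\big(1-e^{-q(G)}\big)\\
&\le Eq(G)
=2\int_{\mathbb{R}^d}\big(1-e^{-\|y\|^2/x^2}\big)\,\nu(dy)
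\le 2h(x).
\end{aligned}\tag{7}
$$

Now (6) and (7) give (4), and (3) gives (5). □

The proof of (1) is complete. The rest of this note consists of complements, on which it does not depend.

REMARK 1. (i) The proof in [6] ends with $4^\alpha(2-\alpha+e\alpha)$ in place of $K_1$, on the range where the resulting bound is at most $1/2$. The absolute constant obtained there is therefore $32e\approx87$, against $4e/(e-1)\approx6.33$ in (5).

For small $\alpha$, however, $4^\alpha(2-\alpha+e\alpha)$ is less than $6.33$. This value can also be improved without exponential inequalities, if one keeps the truncation of [6] and uses second moments, computed as in [7]. Write $X\stackrel d=Y+Z$, where $Y$ and $Z$ are independent and infinitely divisible, and $Z$ is compound Poisson with Lévy measure $\mathbf 1_{\|y\|>r}\,\nu(dy)$. Since $E\|Y-EY\|^2=\int_{\|y\|\le r}\|y\|^2\nu(dy)$,

$$
P(\|X-EY\|\ge r)\le P(Z\ne0)+r^{-2}E\|Y-EY\|^2\le h(r).
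$$

If $h(r)<1/2$, the open ball of center $EY$ and radius $r$ meets $\{f\le m\}$, so $f<m+2r$ on that ball. Taking $r=x/2$ gives $P(f(X)-m\ge x)\le h(x/2)$ whenever $h(x/2)<1/2$. By (3), this replaces $K_1$ with $2^{1+\alpha}$. That is less than $4^\alpha(2-\alpha+e\alpha)$ for every $\alpha\in(0,2)$, so the range is also larger.

(ii) Like Theorem 1 of [6], our theorem concerns the Euclidean norm, and (7) uses this. The extension to other norms mentioned in [6], Remark 2(ii), follows from a deeper tool, Chen's Poincaré inequality [3]: for $X\sim ID(b,0,\nu)$ and $g$ bounded and Lipschitz,

$$
\operatorname{Var}g(X)\le E\int_{\mathbb{R}^d}(g(X+y)-g(X))^2\,\nu(dy).
$$

Indeed, let $f$ be 1-Lipschitz for some norm, define $h$ with that norm, and take $g=(f-m)^+\wedge x$. The right-hand side is at most $x^2h(x)$. The left-hand side equals $\frac12E(g(X)-g(X'))^2$, and the two events used for (6) show that it is at least $\frac12x^2P(f(X)-m\ge x)$. Thus $P(f(X)-m\ge x)\le2h(x)$.

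Theorem 2 of [6] removes the factor $1/(2-\alpha)$ from (1) when $x$ is large. To recover it, note that the equalities in (7) determine the whole law of $\|D\|$. We claim no novelty for this representation; see [12] and its references for earlier work on the law of the norm of a stable vector. Bounds combining a power term and an exponential term, as (8) does, were obtained by truncation in [9] and [1].

THEOREM 2. *In the setting of Theorem 1, let $X$ be $\alpha$-stable with $1\le\alpha<2$, and let $M=1/(2-\alpha)$. Then, for all $x>0$,*

$$
P(f(X)-m\ge x)\le P(\|D\|\ge x)\le\frac{52\Lambda}{x^\alpha}+2\exp\left(-\frac{x^\alpha}{64M\Lambda}\right). \tag{8}
$$

*Moreover, there is an absolute constant $K_3$ such that, if $\alpha>3/2$,*

$$
P(f(X)-Ef(X)\ge x)\le\frac{K_3\Lambda}{x^\alpha} \tag{9}
$$

*whenever $x^\alpha\ge4\Lambda M\log M\,\log(1+2M\log M)$.*

PROOF. Let $G$ be as before, and put $W=q(G)$ and $\beta=\alpha/2$. By (7) and (3),

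$$
0<EW\le 4M\Lambda/x^\alpha. \tag{10}
$$

A change of variable in (2) shows that

$$
q(u)=\kappa\int_{S^{d-1}}|\langle u,\xi\rangle|^\alpha\,\lambda(d\xi),\qquad \kappa=2\int_0^\infty\frac{1-\cos r}{r^{1+\alpha}}\,dr. \tag{11}
$$

Hence, for $s\ge0$,

$$
Ee^{-s\|D\|^2/x^2}=E\cos\langle\sqrt s\,G,D\rangle=Ee^{-s^\beta W}.
$$

Let $(S_w)_{w\ge0}$ be a $\beta$-stable subordinator independent of $W$, normalized by $Ee^{-sS_w}=e^{-ws^\beta}$. By uniqueness of Laplace transforms, $\|D\|^2/x^2$ has the same law as $S_W$.

For $w\le1/2$, the variable $e^{-S_w}$ has mean $e^{-w}\ge e^{-1/2}$ and variance

$$
e^{-2^\beta w}-e^{-2w}\le(2-2^\beta)w\le\frac{w\log2}{M}.
$$

Chebyshev's inequality then gives

$$
P(S_w\ge1)\le\frac{w\log 2}{M(e^{-1/2}-e^{-1})^2}\le\frac{13w}{M}.
$$

Conditioning on $W$, we obtain

$$
P(\|D\|\ge x)\le\frac{13\,EW}{M}+P(W>1/2). \tag{12}
$$

By (11), $W/EW$ is the average over $\xi$, with respect to $\lambda/\Lambda$, of $|N_\xi|^\alpha/E|N|^\alpha$, where $N_\xi=x\langle G,\xi\rangle/\sqrt2$ and $N$ are standard normal. Also $|N_\xi|^\alpha\le1+N_\xi^2$ and $E|N|^\alpha\ge(E|N|)^\alpha\ge2/\pi>1/2$. So, by Jensen's inequality,

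$$
Ee^{W/(8EW)}\le Ee^{(1+N^2)/4}=\sqrt2\,e^{1/4}<2.
$$

Therefore $P(W>1/2)\le2e^{-1/(16EW)}$. Together with (6), (10) and (12), this proves (8).

Now let $\alpha>3/2$, so that $M>2$. Put $L=\log(1+2M\log M)$ and assume that $x^\alpha\ge4\Lambda ML\log M$. For $t\ge x/2$, the number $z=t^\alpha/(M\Lambda)$ is at least $L\log M$, and so

$$
2e^{-z/64}=\frac{\Lambda}{t^\alpha}\,\big(2ze^{-z/128}\big)\big(Me^{-z/128}\big)\le\frac{\Lambda}{t^\alpha}\cdot\frac{256}{e}\,M^{1-L/128}.
$$

Since $L\to\infty$ as $M\to\infty$, the factor $M^{1-L/128}$ is bounded on $[2,\infty)$. Thus (8) gives $P(\|D\|\ge t)\le C\Lambda/t^\alpha$ for all $t\ge x/2$, with $C$ absolute. Finally, $f(X)-Ef(X)\le E(\|D\|\mid X)$, so Markov's and Jensen's inequalities yield

$$
\begin{aligned}
P(f(X)-Ef(X)\ge x)
&\le\frac2x\,E\Big(\|D\|-\frac x2\Big)^+
=\frac2x\int_{x/2}^\infty P(\|D\|\ge t)\,dt\\
&\le\frac{2^\alpha C\Lambda}{(\alpha-1)x^\alpha}
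\le\frac{8C\Lambda}{x^\alpha}.
\end{aligned}
$$

This is (9). □

REMARK 2. The range stated for (9) is exactly that of [6], but on this range our $K_3$ is much larger than the value $1+8e^2$ given there. Replacing $L$ by $128$ in the last part of the proof gives (9) with $K_3=8(52+256/e)<1200$ whenever $x^\alpha\ge512\,\Lambda M\log M$. This threshold has one logarithmic factor fewer.
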